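# LARGE HIGGS REPRESENTATIONS FROM THE HETEROTIC STRING

Claude

*Autonomous unpublished manuscript*

**Abstract**

Supersymmetric GUTs make essential use of Higgs representations that have long been thought inaccessible to string theory. We construct exact four-dimensional $N=1$ heterotic vacua in which several of them are massless. One has an $SU(6)$ gauge factor and a massless **175**, which contains the missing-partner multiplets $\mathbf{50}+\overline{\mathbf{50}}+\mathbf{75}$ of $SU(5)$. Two others have an $SU(5)$ factor, with a **75** and with a $\mathbf{50}+\overline{\mathbf{50}}$ respectively. A fourth has an $SO(10)$ factor with two **120**'s and a **210**. The construction uses heterotic coset models, and every state can be checked by hand.

## Beyond Level One

A string derivation of Grand Unification has to supply the Higgs fields as well as the gauge group. In the heterotic string, a representation $\Lambda$ of a gauge factor realized at Kac–Moody level $k$ can be massless only if

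$$h_\Lambda=\frac{\Lambda\cdot(\Lambda+2\rho)}{2(k+h^\vee)}\le 1 . \tag{1}$$

Here $\rho$ is the Weyl vector, $h^\vee$ is the dual Coxeter number, and long roots have squared length 2. Large representations therefore need $k>1$. This condition is only necessary, and the **problem of existence** remains: do the representations it allows occur in any consistent vacuum? We show that several do.

## 1. Motivations for Large Representations

The missing-partner mechanism [1] separates Higgs doublets from triplets without fine tuning. Its $SU(5)$ version, which is still studied today [2], needs the fields

$$\mathbf 5+\overline{\mathbf 5}+\mathbf{50}+\overline{\mathbf{50}}+\mathbf{75}. \tag{2}$$

In $SO(10)$, the **120** is used for fermion masses and the **210** for symmetry breaking. In his 1995 review, Ellis [3] listed the absence of representations like those in (2) among the obstacles to embedding conventional GUTs in string theory.

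Higher-level models [4,5] have since reached three families with an adjoint Higgs field [6], but the results on larger representations have been negative. Dienes and March-Russell [7] excluded the **126** of $SO(10)$ from free-field models. Dienes [8] showed that the usual diagonal embeddings cannot give a **120** or **144** at any level. He left open a **210** at level four and a **120** from a non-diagonal embedding. We know of no earlier supersymmetric string vacuum with a massless **50** or **75** of $SU(5)$, or a massless **120** or **210** of $SO(10)$.

We establish the existence of the following perturbative heterotic vacua, each with exactly $N=1$ supersymmetry. Subscripts on groups denote levels.

- **An $SU(6)_6$ vacuum** whose massless matter consists of the representations $\mathbf{175}$, $\mathbf{280}$ and $\overline{\mathbf{280}}$. Under $SU(5)$ these contain every multiplet in (2).
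- **Two $SU(5)$ vacua.** One has a massless **75** at level three. The other has a massless $\mathbf{50}+\overline{\mathbf{50}}+\mathbf{24}$ at level six, and lies on an exactly flat direction of an $SU(5)_3\times SU(5)_3$ model.
- **An $SO(10)_4\times SO(12)_1\times U(1)$ vacuum** with two massless **120**'s and a **210**.

The level-three **75** is a tree-level result. In the other three vacua, the large representations stay massless to all orders of perturbation theory.

Our framework is the heterotic coset construction [9]. Berglund, Johnson, Kachru and Zaugg [10] built $(0,2)$ vacua from its $SU(2)/U(1)$ case, and noted that the left-moving $SU(2)$ survives as a higher-level gauge symmetry. Related asymmetric pairings of current algebras and $N=2$ models appear in [11]. We make this surviving symmetry the GUT group itself. We also place the left-moving fermions in representations for which the gauged subgroup is conformally embedded. They then add only $U(1)$ contributions to the dimension of a state, so a representation can be massless even when it saturates (1).

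## 2. Heterotic Coset Vacua

### *2.1. Modular invariance*

Let $G=G_1\times G_2$ be simply connected, with levels $k_a$, and put $K_a=k_a+h_a^\vee$. Let $G/H$ be a product of two Hermitian symmetric spaces of complex dimensions $D_a$, with $D=D_1+D_2$. Write $\Delta$ for the $D$ positive roots of $G$ outside $H$, and $2\delta$ for their sum. Any expression containing $k$ or $K$ is understood to be summed over the two factors.

Start from the WZW model on $G$. Add $D$ right-moving complex fermions with weights $\Delta$, and $26+2D$ left-moving real fermions in a representation $V$ of $H$. Gauge $H$, acting on $G$ from the right only. The anomaly cancels if

$$\frac12\sum_{\mu\in V}\mu(\beta)^2=k\,\beta^2+\sum_{\alpha\in\Delta}\alpha(\beta)^2 \tag{3}$$

for every $\beta$ in the Cartan subalgebra [10]. The right-movers form the $N=2$ Kazama–Suzuki model [12], and the left-movers retain the whole $G_k$ current algebra. We require

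$$c_R=\frac{3Dk}{K}=9 . \tag{4}$$

The fermion count gives $c_L-c_R=13$, so $c_L=22$.

For each spin structure $\sigma$, expand the fermion partition functions $F$ in affine characters of $H$:

$$F^V_\sigma(z)=\sum_\lambda B^\sigma_\lambda\,\chi^H_\lambda(z),\qquad \chi^G_\Lambda(z)\,F^\Delta_\sigma(z)=\sum_\lambda C^\sigma_{\Lambda\lambda}\,\chi^H_\lambda(z). \tag{5}$$

The characters $\chi^H_\lambda$ include large gauge transformations, so $\lambda$ is defined modulo $K$ times the coroot lattice of $G$.

The same characters occur in both expansions, because (3) gives the two left-hand sides the same quasi-periodicity in $z$. The signs also agree, since $\mu(\beta)\equiv\mu(\beta)^2$ modulo 2 and $k\beta^2$ is even on coroots. The internal partition function is

$$Z_\sigma=\sum_{\Lambda,\lambda}\chi^G_\Lambda\,B^\sigma_\lambda\,\overline{C^\sigma_{\Lambda\lambda}} . \tag{6}$$

The $\chi^H_\lambda$ are orthonormal in the modular-invariant inner product obtained by integrating over flat $H$ connections [13]. Hence (6) is the integral of the WZW partition function times $F^V_\sigma\overline{F^\Delta_\sigma}$. The WZW factor is modular invariant, so $Z_\sigma$ transforms like 26 left-moving real fermions. This is what the internal sector of a four-dimensional heterotic string must do.

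### *2.2. Massless states*

Given such a $(0,2)$ theory with $c_R=9$, Gepner's projection yields a supersymmetric vacuum [14]. One orbifolds by $(-1)^Fe^{i\pi q}$, where $q$ is the right-moving $R$ charge.

The twisted sectors are right-moving spectral flows by $n\in\frac12\mathbb Z$, with $n$ taken modulo the smallest flow that reproduces the vacuum. A unit flow fills all $D$ right-moving fermions, and so shifts $\lambda$ by $2\delta$. In sector $n$, the Neveu–Schwarz module $C_{\Lambda\lambda}$ is therefore paired with $B_{\lambda+2n\delta}$. The left-moving fermions are Neveu–Schwarz for integer $n$ and Ramond otherwise.

We use the known chiral primaries of the Kazama–Suzuki model [15]. For each $\Lambda$ there is exactly one for every Weyl element $w$ such that $\lambda=w(\Lambda+\rho)-\rho$ is dominant for $H$. It lies in $C_{\Lambda\lambda}$ and has charge

$$q=l+\frac{2\delta\cdot\lambda}{K}, \tag{7}$$

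where $l$ is the length of $w$.

Pair this primary with a state of the $V$ fermions that is an affine $H$ primary of weight $\lambda+2n\delta$ and dimension $h_V$. The result transforms in the representation $\Lambda$ of $G$, and has left-moving dimension

$$h=h_\Lambda+h_V-h^H_{\lambda+2n\delta},\qquad h^H_\lambda=\frac{\lambda\cdot(\lambda+2\rho_H)}{2K}. \tag{8}$$

Chiral multiplets have $(h,q)=(1,1)$, gauge bosons have $(1,0)$, and any further supersymmetry would need $(0,1)$. For integer $n$, states with $h=1$ and $q=0$ or $1$ automatically survive the projection. For half-odd $n$ there is an additional parity condition, but we shall never need to exhibit a state there.

Equation (8) simplifies. Since $|\lambda+\rho|=|\Lambda+\rho|$, we have $h_\Lambda-h^H_\lambda=(q-l)/2$. Using also $4\delta^2/K=D-3$,

$$h^H_{\lambda+2n\delta}-h^H_\lambda=n(q-l)+\tfrac12n^2(D-3).$$

A chiral primary with $q=1$ is therefore massless when

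$$h_V=1+\left(n-\tfrac12\right)(1-l)+\tfrac12n^2(D-3). \tag{9}$$

For $n=0$ this is simply $h_V=(1+l)/2$.

The fermion states displayed below are all affine primaries. Each is built from lattice ground states and highest-weight products of lowest modes, which the positive current modes annihilate.

### *2.3. Projective spaces*

For $\mathbb{CP}^{N-1}=SU(N)/U(N-1)$, write $\beta=(m_1,\dots,m_{N-1},-s)$ with $s=\sum m_i$. The right-hand side of (3) is

$$(k+1)\sum m_i^2+(k+N+1)s^2 . \tag{10}$$

Represent $\Lambda+\rho$ by decreasing integers $\ell=(\ell_1,\dots,\ell_N)$. A choice of $w$ singles out one entry $b$, and $l$ is the number of entries below it. If $A$ denotes the remaining entries, then

$$\lambda=A-b-(N-1,\dots,1),\qquad 2\delta=(N,\dots,N),\qquad 2\delta\cdot\lambda=\sum\lambda_i . \tag{11}$$

The charge (7) becomes

$$d\equiv Kq=\sum_{a\in A}\langle a-b\rangle-\frac{N(N-1)}2 , \tag{12}$$

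where $\langle x\rangle$ is the residue of $x$ in $\{1,\dots,K-1\}$.

Thus $d=0$ only when the entries of $\ell$ are consecutive modulo $K$. For $\Lambda\neq0$ this means $h_\Lambda\ge k(N-1)/2N$, which exceeds 1 for $SU(6)_6$ and $SU(5)_3$. These groups are therefore factors of the gauge group and are not enlarged.

## 3. The Missing-Partner Multiplets

Take $G=SU(6)_6\times SU(2)_2$, so that $G/H=\mathbb{CP}^5\times\mathbb{CP}^1$, $D=6$ and $c_R=\frac{15}2+\frac32=9$. With $m'$ the coordinate of the second factor, (10) requires the anomaly $7\sum m_i^2+13s^2+8m'^2$. We use 19 complex fermions:

- fifteen fermions $\psi_{ij}$, with weights $m_i+m_j$ for $1\le i\le j\le5$;
- four singlets, with weights $2s+2m'$, $2s-2m'$, $2s$ and $0$.

The first set contributes $7\sum m_i^2+s^2$ and the second $12s^2+8m'^2$, so (3) holds.

Let $v\in\mathbb Z^4$ be the vector of singlet fermion numbers, which adds $v^2/2$ to $h_V$. The following three states have a trivial $SU(2)$ representation. The last entry of $\lambda$ refers to $\mathbb{CP}^1$, and $2\delta=(6,6,6,6,6;2)$.

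| $\Lambda$ | $\ell$ | $b$ | $\lambda$ | $l$ | $n$ | fermions | $v$ | $h_V$ |
|---|---|---|---|---|---|---|---|---|
| $\mathbf{175}$ | $(7,6,5,2,1,0)$ | 5 | $(-3,-3,-6,-6,-6;0)$ | 3 | 2 | $\psi_{11}\psi_{12}\psi_{22}$ | $(2,0,1,0)$ | 4 |
| $\mathbf{280}$ | $(8,5,4,3,1,0)$ | 1 | $(2,0,0,0,-2;0)$ | 1 | 0 | $\psi_{11}\bar\psi_{55}$ | $0$ | 1 |
| $\overline{\mathbf{280}}$ | $(8,7,5,4,3,0)$ | 3 | $(0,0,-1,-1,-4;-2)$ | 2 | $-1$ | $\bar\psi_{35}\bar\psi_{45}\bar\psi_{55}$ | $(-2,0,-1,0)$ | 4 |

In each row, (7) gives $q=1$, the fermion state has weight $\lambda+2n\delta$, and (9) holds. In the first row, for example, $q=3-24/12$ and the weight is $(9,9,6,6,6;4)$. All three representations are therefore massless. Under $SU(5)$,

$$\mathbf{175}=\mathbf{50}+\overline{\mathbf{50}}+\mathbf{75},\qquad \mathbf{280}=\overline{\mathbf 5}+\overline{\mathbf{10}}+\mathbf{24}+\mathbf{45}+\mathbf{70}+\mathbf{126}, \tag{13}$$

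so all the multiplets in (2) are present.

To see that no other representation occurs, we use the branching rule for the conformal embedding $SU(5)_7\subset SU(15)_1$ [16]. It says that an $SU(5)$ weight occurs in the Fock space of the $\psi_{ij}$ only if $A$ is, modulo 12, a translate of $\{\pm1,\dots,\pm5\}$ with one sign chosen for each entry. Read cyclically upwards, the gaps between the points of $A$ then form one of fifteen sequences:

$$\begin{gathered}11118,\ 11136,\ 11163,\ 11235,\ 11532,\ 11415,\ 11514,\ 12144,\\ 12324,\ 14232,\ 13314,\ 11343,\ 12333,\ 21333,\ 22323 .\end{gathered}$$

The point $b$ splits one of these gaps. Write the six gaps of $\ell$, starting from $b$, as $t\,g_1g_2g_3g_4\,t'$. Then (12) reads

$$d=5t+4g_1+3g_2+2g_3+g_4-15 . \tag{14}$$

The $\mathbb{CP}^1$ factor supplies a charge $0$, $\frac14$ or $\frac12$, so we need $d=12$, $9$ or $6$. There are twelve solutions.

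For each solution, $\Lambda$ is fixed by choosing which gap separates $\ell_1$ from $\ell_6+12$. Its dimension follows from $24h_\Lambda=\sum(\ell_i-\bar\ell)^2-\frac{35}2$, where $\bar\ell$ is the mean of the entries. The smallest values are:

| gaps of $\ell$ | smallest $h_\Lambda$ |
|---|---|
| 115113, 211341, 112143 | $1$ |
| 311133, 113331 | $7/6$ |
| 211233, 112332 | $65/48$ |
| 111414, 122322 | $3/2$ |
| 123213, 131232 | $5/3$ |
| 114114 | $27/16$ |

Only the first row can be massless, and it gives exactly the three representations above.

No $SU(6)$ singlet appears, so the supersymmetry is exactly $N=1$. Since all three representations saturate (1), they are neutral under the rest of the gauge group. No Fayet–Iliopoulos term is generated, and the non-renormalization theorem [17] preserves the vacuum and its massless spectrum to all orders.

## 4. $SU(5)$ Models

Now take $G=SU(5)_3\times SU(5)_3$, so that $G/H=\mathbb{CP}^4\times\mathbb{CP}^4$, $D=8$ and $c_R=\frac92+\frac92$. We need 42 real fermions with anomaly

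$$4\sum m_i^2+9s^2+4\sum m_j'^2+9s'^2 . \tag{15}$$

The condition $q=1$ is $d+d'=8$. From (12), the values of $d$ for the smallest representations are

$$\mathbf 1:\ 0,3,6,9,12;\qquad \mathbf 5:\ 1,4,7,8,10;\qquad \mathbf{10}:\ 2,5,6,8,9, \tag{16}$$

and conjugation sends $d$ to $12-d$. Two singlets cannot give $d+d'=8$, so both models below have exactly $N=1$ supersymmetry.

### *4.1. A massless 75*

For each factor, take 15 real fermions in the adjoint of $SU(4)$, which contribute $4\sum m_i^2-s^2$. Add six complex singlets with weights $3s,s,3s',s',0,0$. The total is (15).

The **75** has $\ell=(6,5,3,1,0)$. Choosing $b=1$ gives $\lambda=(1,1,0,-2)$, $l=1$ and $q=1$. This $\lambda$ is the weight of the product of the two adjoint fermions with roots $m_1-m_4$ and $m_2-m_4$. That state has $h_V=1$, so (9) holds with $n=0$. Each $SU(5)$ factor therefore has a massless **75**.

### *4.2. A massless $50+\overline{50}$*

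Take instead sixteen complex fermions $\psi_{ij}$ with weights $m_i-m'_j$. Add five complex singlets $\eta_0,\dots,\eta_4$ with weights $s+s',2s,2s,2s',2s'$. The cross terms $\mp2ss'$ cancel, and the total is again (15).

Besides $G$, the left-moving currents include an $SU(2)$ for each pair of equal singlets, and two $U(1)$'s:

$$Q=\tfrac12N_\psi+2v_0-v_1-v_2,\qquad Q'=-\tfrac12N_\psi+2v_0-v_3-v_4 . \tag{17}$$

Here $N_\psi$ and $v_r$ are the fermion numbers of $\psi$ and $\eta_r$. These charges are orthogonal to $H$ and to each other, and they contribute $(Q^2+Q'^2)/20$ to $h$.

The following states satisfy (9) with $n=0$, and so are massless:

| field | $(b,b')$ | $\lambda$ | $l$ | fermions | $(d,d')$ | $(Q,Q')$ |
|---|---|---|---|---|---|---|
| $\Phi=(\mathbf5,\mathbf5)$ | $(1,1)$ | $(0,-1,-1,-2;0,-1,-1,-2)$ | 2 | $\psi_{14}\bar\psi_{41}\bar\eta_0$ | $(4,4)$ | $(-2,-2)$ |
| $\bar\Phi=(\overline{\mathbf5},\overline{\mathbf5})$ | $(0,0)$ | $(1,1,1,1;1,1,1,1)$ | 0 | $\eta_0$ | $(4,4)$ | $(2,2)$ |
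| $X=(\mathbf{10},\overline{\mathbf{10}})$ | $(0,1)$ | $(1,1,0,0;0,0,0,-2)$ | 1 | $\psi_{14}\psi_{24}$ | $(2,6)$ | $(1,-1)$ |
| $\bar X=(\overline{\mathbf{10}},\mathbf{10})$ | $(1,0)$ | $(0,0,0,-2;1,1,0,0)$ | 1 | $\bar\psi_{41}\bar\psi_{42}$ | $(6,2)$ | $(-1,1)$ |

Following the flat-direction method of [5], give $\Phi$ and $\bar\Phi$ expectation values proportional to the unit matrix. This leaves $SU(5)_6$, under which $(R,R')$ becomes $R\otimes\overline{R'}$. Thus $X$ becomes $\overline{\mathbf5}+\mathbf{45}+\mathbf{50}$, and $\bar X$ becomes its conjugate.

The non-abelian $D$ terms vanish. The model is symmetric under exchange of the two factors, which preserves fermion parity and interchanges $Q$ and $Q'$. A Fayet–Iliopoulos term can therefore arise only for $Q+Q'$, and there it can be cancelled by $|\Phi|^2-|\bar\Phi|^2$.

For the $F$ terms we use conservation of the first factor's $R$ charge. In a superpotential amplitude, the two fermion vertices together remove $c_1/3=\frac32$, and picture changing alters the charge by integers. Every superpotential term therefore obeys

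$$\sum d\equiv4\pmod 8 . \tag{18}$$

We also need the dimensions (1) at level three. The non-trivial representations with $h_\Lambda\le1$ are, up to conjugation,

$$\mathbf5:\tfrac3{10},\quad\mathbf{10}:\tfrac9{20},\quad\mathbf{24}:\tfrac58,\quad\mathbf{15}:\tfrac7{10},\quad\mathbf{45}:\tfrac45,\quad\mathbf{40}:\tfrac{33}{40},\quad\mathbf{75}:1 .$$

A term $\Phi^p\bar\Phi^r$ needs $p=r$ by $U(1)$ invariance, and then violates (18). Consider next a term $Y\Phi^p\bar\Phi^r$, with $Y$ any massless field. The charges of $Y$ contribute $\frac25(p-r)^2$ to its dimension, so $|p-r|\le1$.

- If $p=r$, then (18) forces $Y$ to have $d=d'=4$. Both its representations have zero $N$-ality, and by (16) neither is a singlet. Its dimension is then at least $\frac54$, so it cannot be massless.
- If $|p-r|=1$, the $N$-alities and the bound $h\le1$ force $Y$ to be $(\mathbf5,\mathbf5)$ or its conjugate. Equation (18) then requires $d=0$ or $d'=0$, which (16) excludes.

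The direction is therefore flat to all orders. The argument applies for arbitrary $\Phi$ and $\bar\Phi$, so of their two adjoints, the one that is not eaten stays massless.

Finally, consider a mass for the **50**. Among the pairs $(R,R')$ with $h\le1$, only $(\mathbf{10},\overline{\mathbf{10}})$ and its conjugate contain a **50** or $\overline{\mathbf{50}}$. By (16), the first has $d\in\{2,5\}$ and the second has $d\in\{3,6\}$.

Suppose their product multiplies $\Phi^p\bar\Phi^r$. Then $N$-ality gives $p\equiv r$ modulo 5. Each of the two fields has $Q^2\le2$, so $|p-r|\le1$ and hence $p=r$. The sum of the $d$'s is then $0$, $3$ or $5$ modulo 8, contradicting (18). The $\mathbf{50}+\overline{\mathbf{50}}$ thus remains massless to all orders.

## 5. An $SO(10)$ Model

Take $G=SO(10)_4\times SU(2)_1$, with the first factor understood as the spin group, and $H=SO(8)\times U(1)\times U(1)$ locally. Then $D=9$ and $c_R=8+1$.

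With $\beta=(\beta_0;\beta_1,\dots,\beta_4;m')$, the required anomaly is $12\beta_0^2+6\sum_{j\ge1}\beta_j^2+6m'^2$. It is supplied by 28 real fermions in the adjoint of $SO(8)$, together with eight complex singlets of weights

$$3\beta_0,\ \beta_0,\ \beta_0,\ \beta_0;\qquad 2m',\ m',\ m',\ 0 . \tag{19}$$

A Weyl element now selects $e=\pm\ell_i$, with $l=i-1$ for the plus sign and $l=9-i$ for the minus sign. The $U(1)$ weight is $e-4$, the remaining entries form the shifted $SO(8)$ weight, and $q_1=l+\frac23(e-4)$.

The branching rule for $SO(8)_6\subset SO(28)_1$ is as follows [16]. The Neveu–Schwarz sector contains, once each, the shifted weights congruent to $(3,2,1,0)$ modulo 6, up to order and signs. The Ramond sector contains only $(6,4,2,0)$.

The representations allowed by (1) are **1**, **10**, **16**, **45**, **54**, **120**, **144**, **210** and their conjugates. The branching rule excludes the spinors and the **45**, and leaves only $q_1=\frac43$ for the **54**. It also excludes the Ramond sector for all of them.

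The $\mathbb{CP}^1$ factor has charge $q_2=0$ or $\frac13$. Apart from the vacuum, the only chiral primaries left with total charge $0$ or $1$ are the following, all with $q=1$:

| $\Lambda$ | $\ell$ | $h_\Lambda$ | $(e,q_2)$ |
|---|---|---|---|
| **1** | $(4,3,2,1,0)$ | $0$ | $(2,\frac13)$ |
| **10** | $(5,3,2,1,0)$ | $\frac38$ | $(5,\frac13),\ (1,0)$ |
| **120** | $(5,4,3,1,0)$ | $\frac78$ | $(5,\frac13),\ (1,0)$ |
| **210** | $(5,4,3,2,0)$ | $1$ | $(4,0),\ (-2,0)$ |

A flow by $n=3$ is a large gauge transformation, so we sum over $n=0,1,2$. The adjoint fermions contribute nothing to (8), and it remains to count the contributions of the singlets.

The first four singlets must carry $3v_1+v_2+v_3+v_4=y$, where $y=e-4+8n$. Removing this gauged $U(1)$ leaves $SU(3)_1$ and the charge

$$Q=\tfrac12(v_1-v_2-v_3-v_4)\in-\tfrac e2+2\mathbb Z . \tag{20}$$

They contribute $Q^2/2$, plus $\frac13$ with multiplicity three when $y\not\equiv0$ modulo 3.

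The other four singlets must carry $2v_5+v_6+v_7=y'=\lambda'+2n$. For $q_2=0$, the weight $\lambda'$ is $0$ for an $SU(2)$ singlet and $-3$ for a doublet. For $q_2=\frac13$ it is $-2$ and $1$ respectively. These fermions contribute $\frac12v^2-\frac1{12}y'^2$, and a doublet adds $\frac14$.

For $y'\equiv0$ modulo 3, this gives one state at dimension $0$ and six at $\frac12$, with the next at $1$. Otherwise it gives one state at $\frac16$, with the next at $\frac23$.

In every case above, and for the vacuum, $y'\equiv y$ modulo 3. Summing over $n$ therefore gives one state at $h_\Lambda+Q^2/2$ and $6+3+3=12$ states half a unit higher. All other states are at least a full unit higher.

For the vacuum, the twelve states are free left-moving fermions, whose bilinears generate $SO(12)_1$. The group $SO(10)_4\times SO(12)_1\times U(1)$ then exhausts $c_L=15+6+1$. Imposing $h=1$ on the table gives the complete matter spectrum:

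$$(\mathbf{210},\mathbf1)_0+2\,(\mathbf{120},\mathbf1)_{-1/2}+2\,(\mathbf{10},\mathbf{12})_{-1/2}+(\mathbf1,\mathbf{12})_{1}+(\mathbf1,\mathbf{12})_{-1}. \tag{21}$$

No $q=1$ state has $h=0$, so the supersymmetry is $N=1$.

Green–Schwarz cancellation provides an independent check, since it requires four different anomalies to agree. With indices $T(\mathbf{10})=T(\mathbf{12})=1$ and $T(\mathbf{120})=28$, the spectrum (21) gives

$$\frac1{24}\mathrm{Tr}\,Q=\frac16\mathrm{Tr}\,Q^3=\frac14\sum Q\,T_{SO(10)}=\sum Q\,T_{SO(12)}=-10 . \tag{22}$$

The resulting Fayet–Iliopoulos term [17] is cancelled by an expectation value for $S=(\mathbf1,\mathbf{12})_1$ along a real direction. Gauge invariance allows only one superpotential term that is at most linear in the other fields. This is a mass term joining $S$ to $(\mathbf1,\mathbf{12})_{-1}$, and it is absent because both are massless. The direction is therefore flat.

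A mass for the **120**'s would need exactly one power of $S$, which $SO(12)$ forbids. The **210** is neutral and cannot acquire a mass from $S$ at all. Both remain massless to all orders.

## 6. Conclusions

The **50**, $\overline{\mathbf{50}}$ and **75** of $SU(5)$, and the **120** and **210** of $SO(10)$, all occur in supersymmetric perturbative heterotic vacua. Their absence from earlier models reflected the constructions used, and is not a property of string theory.

These vacua are existence proofs, and we do not claim a realistic model or a working missing-partner mechanism. We have not obtained three chiral families. The full set (2) appears together only inside $SU(6)$, where the coupling $\mathbf5\cdot\mathbf{50}\cdot\mathbf{75}$ is absent at cubic order. Nor have we found the **126** of $SO(10)$. Equations (3), (7) and (9) turn the search for better models of this type into a finite problem in representation theory.
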